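\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sph}{\mathbf{S}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the $h$-principle for prescribed curvature]{A short proof of the $h$-principle for\\ curves with prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Ghomi and Raffaelli: the curvature of a $\CC^{\alpha\geq 2}$ curve without inflections in $\R^{n\geq 3}$ can be raised to any larger $\CC^{\alpha-2}$ function by a $\CC^1$-small perturbation, which preserves the regularity, the speed, and the $1$-jet at finitely many given points. The proof uses two explicit deformations of the unit tangent, elementary calculus, and Brouwer's fixed point theorem.
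\end{abstract}

\maketitle

\section{Introduction}

Ghomi and Raffaelli \cite{GR-prescribed} proved that curves of prescribed curvature in $\R^{n\geq3}$ obey a $\CC^1$-dense $h$-principle with no loss of derivatives. This sharpened a theorem of Wasem \cite{wasem}, who had obtained $\CC^2$ solutions by an iteration of Nash--Kuiper type \cite{nash,kuiper}. The argument in \cite{GR-prescribed} combines convex geometry and degree theory with a construction of nested loops on the sphere. Here we prove the same result with one formula in place of the convex geometry, and another in place of the loops.

We keep the notation of \cite{GR-prescribed}. Thus $\Gamma$ stands for either $[a,b]$ or the circle $\R/((b-a)\mathbf{Z})$, and $\lvert\,\cdot\,\rvert_k$ is the $\CC^k$-norm. A \emph{curve} is a map whose derivative never vanishes, and $\Imm^\alpha(\Gamma,\R^n)$ is the set of $\CC^\alpha$ curves $f\colon\Gamma\to\R^n$. For $\alpha\geq 2$, such a curve has \emph{speed} $|f'|$, \emph{tantrix} $T\coloneqq f'/|f'|$, and \emph{curvature} $\kappa\coloneqq|T'|/|f'|$.

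\begin{theorem}[Ghomi--Raffaelli \cite{GR-prescribed}]\label{thm:main}
Let $n\geq3$ and $2\leq\alpha\leq\infty$. Suppose that $f\in\Imm^\alpha(\Gamma,\R^n)$ has curvature $\kappa$, and $\tilde\kappa\in\CC^{\alpha-2}(\Gamma,\R)$ satisfies $\tilde\kappa>\kappa>0$. Given $\epsilon>0$ and a finite set $P\subset\Gamma$, one can find $\tilde f\in\Imm^\alpha(\Gamma,\R^n)$ of curvature $\tilde\kappa$ such that
\[
|\tilde f-f|_1\leq\epsilon,\qquad |\tilde f'|=|f'|,\qquad\text{and}\qquad (\tilde f,\tilde f')=(f,f')\ \text{ on } P.
\]
\end{theorem}

In particular, unit-speed curves are approximated by unit-speed curves. For small $\epsilon$ the segment joining $f$ to $\tilde f$ consists of immersions, which makes the theorem an $h$-principle in Gromov's sense \cite{gromov}. If $f$ is a \emph{knot}, i.e., an embedded circle in $\R^3$, then this segment is an isotopy for small $\epsilon$, and we recover the following consequence.

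\begin{corollary}[\cite{GR-prescribed}]\label{cor:knots}
Let $\Gamma$ be a circle, $\alpha\geq 2$, and $\tilde\kappa\in\CC^{\alpha-2}(\Gamma,\R)$ be positive. Then each isotopy class of $\CC^\alpha$ knots $\Gamma\to\R^3$ has a member with constant speed and curvature $\tilde\kappa$.
\end{corollary}

\begin{proof}
By general position \cite[Lem.~5.3]{ghomi}, the class contains a knot with $\kappa>0$. Give it constant speed, dilate it until $\max\kappa<\min\tilde\kappa$, and apply Theorem~\ref{thm:main} with $\epsilon$ small.
\end{proof}

For constant $\tilde\kappa$, such knots were found by McAtee \cite{mcatee} in the $\CC^2$ category and by Ghomi \cite{ghomi} in the $\CC^\infty$ category. Wasem \cite{wasem} obtained $\CC^2$ knots for any smooth $\tilde\kappa>0$, without prescribing the speed.

The outline of our proof is taken from earlier work. As in \cite{ghomi,GR-prescribed}, following an idea which goes back to Fenchel \cite{fenchel}, we replace short arcs of $T$ by longer spherical curves with the same integral, and then integrate to get $\tilde f$. Matching the integrals by a topological argument over a ball of parameters is due to Ghomi and Raffaelli \cite{GR-torsion,GR-prescribed}. The simplification lies in the family of spherical curves, which here is
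\[
e^{hA}\,\frac{T+\theta x}{|T+\theta x|},
\]
where $x\in\R^n$ is the parameter, $A$ is a skew-symmetric matrix, and $\theta$, $h$ are real functions. Tilting $T$ toward $x$ increases the component of its integral in the direction of $x$, even when $T$ lies in a plane. So, unlike in \cite{GR-prescribed}, there is no need to perturb $T$ until its convex hull has interior points, nor to introduce barycentric coordinates or densities. The rotation $e^{hA}$ then supplies the missing length. It yields an immersion as smooth as $T$, whose length is a convex function of $h$. So there are no loops to attach and no corners to round. These two deformations are relatives of Kuiper's corrugations \cite{kuiper}, and of the normal bumps used in \cite[Sec.~3]{GR-deformations} to adjust the length and center of mass of a circular arc, but they require no averaging or asymptotic estimates.

\section{Preliminaries}

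Throughout, $I=[c,d]$ is a compact interval with $c<d$, and $1\leq k\leq\infty$. A \emph{bump} on $I$ is a $\CC^\infty$ function $I\to[0,1]$ which vanishes near $\partial I$ but not identically.

\subsection{Prescribing the speed}
Fix a positive continuous function $w$ on $I$. We say that $\gamma\in\Imm^1(I,\R^n)$ \emph{fits} $w$ if $\length(\gamma)=\int_Iw$. In that case $\gamma$ has a reparametrization over $I$ with speed $w$ and the same endpoints, namely
\[
\gamma^*\coloneqq\gamma\circ\sigma^{-1}\circ W,\qquad\text{where}\quad \sigma(t)\coloneqq\int_c^t|\gamma'|,\quad W(t)\coloneqq\int_c^tw.
\]
If $\gamma$ is $\CC^k$ and $w$ is $\CC^{k-1}$, then $\sigma$ and $W$ are $\CC^k$ diffeomorphisms, so $\gamma^*$ is $\CC^k$. The same formula applies on a circle. Indeed, viewed as diffeomorphisms of $\R$, both $\sigma$ and $W$ then increase by $\length(\gamma)$ over each period, so $\gamma^*$ is periodic.

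Suppose that the domain is partitioned into intervals $J$, on each of which $\gamma$ fits $w$. (On a circle, we take $c$ to be a partition point.) Then $\sigma=W$ at the partition points, and hence $\gamma^*|_J=(\gamma|_J)^*$. If $g$ is any $\CC^1$ map with $|g'|\leq w$ which agrees with $\gamma$ at these points, then $\gamma^*-g$ vanishes there and $|(\gamma^*-g)'|\leq2w$. Therefore
\begin{equation}\label{eq:close}
|\gamma^*-g|_0\leq2\max_J\int_Jw.
\end{equation}

We also need the continuity of $\gamma\mapsto\gamma^*$. If $\gamma_1$ and $\gamma_2$ both fit $w$ on $I$, then
\begin{equation}\label{eq:cont}
|\gamma_1^*-\gamma_2^*|_0\leq|\gamma_1-\gamma_2|_0+\int_I|\gamma_1'-\gamma_2'|.
\end{equation}
Indeed $\gamma_i^*(t)=\gamma_i(u_i)$, where $\sigma_1(u_1)=W(t)=\sigma_2(u_2)$, and
\[
|\gamma_2(u_1)-\gamma_2(u_2)|\leq|\sigma_2(u_1)-\sigma_2(u_2)|=|\sigma_2(u_1)-\sigma_1(u_1)|\leq\int_I|\gamma_1'-\gamma_2'|.
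\]

\subsection{Transversal rotations}\label{subsec:rot}
A skew-symmetric matrix $A$ is \emph{transversal} to a curve $T\in\Imm^1(I,\Sph^{n-1})$ if $T'(t)$ and $AT(t)$ are linearly independent for all $t\in I$. When $n\geq3$, such a matrix exists near any point $t_0$. To find one, take a unit vector $q$ orthogonal to both $p\coloneqq T(t_0)$ and $T'(t_0)$, and put
\[
Ay\coloneqq\langle y,p\rangle q-\langle y,q\rangle p.
\]
Then $AT(t_0)=q$ and $T'(t_0)$ are independent, and independence is an open condition.

\section{Reduction to Spherical Curves}

In this section we derive Theorem~\ref{thm:main} from a statement about a single arc of the tantrix. It asks for no approximation, since \eqref{eq:close} will provide that.

\begin{proposition}\label{prop:arc}
Suppose that $T\in\Imm^k(I,\Sph^{n-1})$ admits a transversal matrix, and let $v>0$ and $w>|T'|$ be continuous functions on $I$. Then there is a curve $\gamma\in\Imm^k(I,\Sph^{n-1})$ which fits $w$, coincides with $T$ near $\partial I$, and satisfies
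\[
\int_Iv\,\gamma^*=\int_Iv\,T.
\]
\end{proposition}

Assume this for now, and let $f$ be as in Theorem~\ref{thm:main}, with tantrix $T$. Put
\[
v\coloneqq|f'|,\qquad w\coloneqq\tilde\kappa\,v.
\]
Then $T$ and $v$ are $\CC^{\alpha-1}$, $w$ is $\CC^{\alpha-2}$, and $0<|T'|=\kappa v<w$. Let $\delta>0$. By Section~\ref{subsec:rot} and compactness, we can cut $\Gamma$ at finitely many points, including $a$ and the points of $P$, into intervals $I_i$ such that $T|_{I_i}$ admits a transversal matrix and $\int_{I_i}w\leq\delta$.

Apply Proposition~\ref{prop:arc} on each $I_i$, with $k=\alpha-1$. The resulting curves $\gamma_i$ coincide with $T$ near the cuts, so together they form a curve $\gamma\in\Imm^{\alpha-1}(\Gamma,\Sph^{n-1})$. Hence $\gamma^*$ is a $\CC^{\alpha-1}$ curve on $\Gamma$ with speed $w$, which restricts to $\gamma_i^*$ on $I_i$. Define
\[
\tilde f(t)\coloneqq f(a)+\int_a^tv\,\gamma^*.
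\]
Since $\int_{I_i}v\gamma^*=\int_{I_i}vT=\int_{I_i}f'$, we have $\tilde f=f$ on each $\partial I_i$. In particular $\tilde f$ closes up when $\Gamma$ is a circle. Also $\gamma^*=T$ on $\partial I_i$, so $\tilde f'=f'$ there. Since $\tilde f'=v\gamma^*$ is $\CC^{\alpha-1}$ on $\Gamma$, the curve $\tilde f$ is $\CC^\alpha$, with speed $v$, tantrix $\gamma^*$, and curvature $w/v=\tilde\kappa$. Lastly, \eqref{eq:close} gives $|\gamma^*-T|_0\leq2\delta$, whence
\[
|\tilde f'-f'|_0\leq2\delta\,|v|_0,\qquad|\tilde f-f|_0\leq2\delta\length(f).
\]
Taking $\delta$ small, we obtain Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}

Only Proposition~\ref{prop:arc} is left to prove. We use Brouwer's fixed point theorem in the following standard form, see \cite[Sec.~9.1]{evans}.

\begin{lemma}\label{lem:zero}
Let $B\subset\R^n$ be the closed ball of radius $r>0$ about the origin. A continuous map $F\colon B\to\R^n$ with $\langle F(x),x\rangle>0$ on $\partial B$ has a zero.
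\end{lemma}

\begin{proof}
Otherwise $-rF/|F|$ maps $B$ continuously into $\partial B\subset B$, and so has a fixed point $x\in\partial B$. But then $\langle F(x),x\rangle=-r|F(x)|<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:arc}}]
Let $A$ be transversal to $T$. We first tilt $T$ to gain control of its integral, and then lengthen the tilted curves by rotation.

\smallskip
(\emph{Part I}) Fix a bump $\theta$ on $I$. For $x$ in the closed ball $B\subset\R^n$ of radius $0<r<1$ about the origin, put
\[
T_x\coloneqq\frac{T+\theta x}{|T+\theta x|}.
\]
These $\CC^k$ maps coincide with $T$ near $\partial I$ and depend continuously on $x$ in the $\CC^1$-norm. Since $T_0=T$, we may fix $r$ so small that, for all $x\in B$,
\begin{equation}\label{eq:open}
|T_x'|<w,\quad\text{and}\quad T_x',\ AT_x\ \text{ are linearly independent throughout } I.
\end{equation}
Writing $\rho\coloneqq|T+\theta x|$, we have $\theta x=\rho T_x-T$. As $T_x$ and $T$ are unit vectors,
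\[
\theta\,\langle T_x-T,x\rangle=\langle T_x-T,\rho T_x-T\rangle=(1+\rho)\bigl(1-\langle T_x,T\rangle\bigr).
\]
So $\langle T_x-T,x\rangle$ is positive wherever $T_x\neq T$, and it vanishes elsewhere. If $x\neq0$, then $T_x\neq T$ somewhere; for otherwise $T=\pm x/|x|$ on the open set where $\theta>0$, although $T'\neq0$. Since $\partial B$ is compact, there is thus a constant $\mu>0$ such that
\begin{equation}\label{eq:outward}
\int_Iv\,\langle T_x-T,x\rangle\geq\mu\qquad\text{for all } x\in\partial B.
\end{equation}

\smallskip
(\emph{Part II}) Choose $\eta>0$ with $2\eta r\int_Iv<\mu$, and partition $I$ into finitely many intervals $J$ with $\int_Jw\leq\eta$. Consider one of them, fix a bump $h$ on $J$, and for $x\in B$ and $s\geq0$ define $\gamma_{x,s}\colon J\to\Sph^{n-1}$ by
\[
\gamma_{x,s}\coloneqq e^{shA}\,T_x,\qquad\text{so that}\qquad\gamma_{x,s}'=e^{shA}\bigl(T_x'+sh'AT_x\bigr).
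\]
By \eqref{eq:open} this derivative never vanishes. So $\gamma_{x,s}$ is a $\CC^k$ curve, and it coincides with $T_x$ near $\partial J$. Since $e^{shA}$ is orthogonal, its length is
\[
\ell(x,s)=\int_J\bigl|T_x'+sh'AT_x\bigr|.
\]
This function is continuous in $(x,s)$ and convex in $s$. Moreover $\ell(x,0)<\int_Jw$ by \eqref{eq:open}, and $\ell(x,s)\to\infty$ as $s\to\infty$, because $h'AT_x\not\equiv0$. Hence there is a unique $s(x)>0$ with $\ell(x,s(x))=\int_Jw$, and
\[
\ell(x,s_-)<\int_Jw<\ell(x,s_+)\qquad\text{whenever}\quad0\leq s_-<s(x)<s_+.
\]
For fixed $s_\pm$, the two inequalities for $\ell$ persist at all $y\in B$ near $x$, and force $s_-<s(y)<s_+$. So $s(x)$ is continuous.

Do this on every $J$, and let $\gamma_x\colon I\to\Sph^{n-1}$ be the map assembled from the pieces $\gamma_{x,s(x)}$. It coincides with $T_x$ near all partition points. So $\gamma_x\in\Imm^k(I,\Sph^{n-1})$, and $\gamma_x=T$ near $\partial I$. Furthermore, $\gamma_x$ fits $w$ on each $J$, and depends continuously on $x$ in the $\CC^1$-norm. By \eqref{eq:cont}, the map $F\colon B\to\R^n$ given by
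\[
F(x)\coloneqq\int_Iv\,(\gamma_x^*-T)
\]
is continuous, and by \eqref{eq:close}, $|\gamma_x^*-T_x|_0\leq2\eta$. So for $x\in\partial B$ we get from \eqref{eq:outward} that
\[
\langle F(x),x\rangle=\int_Iv\,\langle T_x-T,x\rangle+\int_Iv\,\langle\gamma_x^*-T_x,x\rangle\geq\mu-2\eta r\int_Iv>0.
\]
By Lemma~\ref{lem:zero}, $F(x)=0$ for some $x\in B$. Then $\gamma\coloneqq\gamma_x$ is the required curve.
\end{proof}

\end{document}
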